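# Accelerating Quench Fronts Prepare Critical States of Long-Range Ising Chains in Sublinear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Quench fronts moving at constant velocity cool long-range transverse field Ising chains with $J(r)=1/r^\alpha$ when the dynamical exponent is $z\approx1$. Simulations by Bernier and Agarwal show that this effect is lost for $z<1$, and they ask whether a time-dependent velocity can help. We prove that it can, in the interacting model, once the gapping field is tilted by any fixed angle toward the ordering axis. For every $\alpha>1$, a monotone front of bounded height prepares the critical ground state of $N$ spins in a time $O(\Delta^{-1}\log^2(N/\Delta))$, where $\Delta$ is the critical gap. The infidelity of the full many-body state is smaller than any prescribed power of $1/N$. We also bound the gap from below, which makes the preparation time sublinear for all $1<\alpha<2$ without any scaling hypothesis. For $\alpha<5/3$ the time is $O(N^{(\alpha-1)/2}\log^2N)$, and the exponent equals the renormalization group value of $z$. The proofs combine evolution in complex time, the Lee–Yang theorem and correlation inequalities.

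## I. Introduction

Trapped ions and Rydberg arrays realize Ising models whose couplings decay as $1/r^\alpha$. To study a quantum critical point on such a device, one has to reach its ground state within the coherence time. The obstacle is the gap $\Delta$, which closes as $N^{-z}$.

The conventional route is a slow ramp. Local adiabaticity arguments suggest that a well-chosen ramp needs a time of order $1/\Delta$ [8], but adiabatic theorems guarantee much less. Their run times grow at least as $\Delta^{-2}$, and also with the norm of the driving term, which is of order $N$ [9]. The many-body theorem of Ref. [10] removes the volume factor for local observables, but it needs a uniform gap and short-range interactions. The Lee–Yang theorem has recently given gap bounds and polynomial-time adiabatic algorithms for ferromagnets in a longitudinal field [11]. Those gap bounds vanish with the field.

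Spatiotemporal quenches remove a gapping field behind a moving front [2–6]. Bernier and Agarwal [1] simulated constant-velocity fronts in the long-range transverse field Ising (LR-TFI) chain. For $\alpha=3$ and $6$ they found a cold region, produced in a time linear in $N$, when the front moves near the speed of the critical excitations. For $\alpha=2$ they found no such Doppler cooling, and they left open whether a time-dependent velocity could prepare low-energy states faster when $z<1$.

The closest earlier estimate for $z<1$ is the Kibble–Zurek analysis by Sinha *et al.* [7] of fronts that cross the transition. For a front as wide as the chain, their threshold velocity gives a crossing time $N^{(1+z\nu)/(1+\nu)}$, where $\nu$ is the correlation length exponent. This exceeds $N^z$ whenever $z<1$.

In this work we construct fronts that reach the time $1/\Delta$ up to logarithms. For infidelity $N^{-K}$, with any fixed $K$, we prove that the following times suffice.

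| Range | Preparation time |
|---|---|
| every $\alpha>1$ | $O(\Delta^{-1}\log^2(N/\Delta))$ |
| $1<\alpha<5/3$ | $O(N^{(\alpha-1)/2}\log^2N)$ |
| $5/3\le\alpha\le2$ | $N^{2\alpha-3+o(1)}$ |
| $2<\alpha<3$ | $N^{(\alpha-1)/(3-\alpha)+o(1)}$ |

For $\alpha<2$ this beats every front whose velocity is independent of $N$. The guarantee concerns the state of the whole chain, so no hot region remains. Apart from the front's trajectory and smoothing, the one change to the protocol of Ref. [1] is a tilt of the gapping field.

Three earlier ideas enter the proofs. Continuing adiabatic evolution to complex time goes back to Dykhne and to Davis and Pechukas [12]. Transferring decay of correlations to complex fields through the Lee–Yang theorem is due to Penrose and Lebowitz [13]. Our gap estimate adapts a reflection inequality of Duminil-Copin and Panis [15].

Section II defines the model and the fronts. Section III bounds the preparation time in terms of the gap, and Sec. IV bounds the gap. Section V discusses what remains open. The appendices contain the supporting inequalities.

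## II. Model studied and accelerating fronts

We take $N=2L+1$ spins at sites $|i|\le L$, with $J_{ij}=|i-j|^{-\alpha}$ and $\alpha>1$. The Hamiltonian is

$$
H(t)=H_c-h\sum_i f_i(t)\,(\cos\beta\,\sigma_i^z+\sin\beta\,\sigma_i^x),\qquad
H_c=-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x-g_c\sum_i\sigma_i^z. \tag{1}
$$

Here $h>0$ is fixed and $0<\beta\le\pi/2$ is the tilt. Ref. [1] has $\beta=0$. The transverse and longitudinal fields are $g_i=g_c+h\cos\beta\,f_i$ and $\lambda_i=h\sin\beta\,f_i$.

The critical field $g_c$ is that of the infinite chain. Precisely, it is the infimum of the fields $g$ for which the ground-state order parameter $m^2=N'^{-2}\sum_{i,j}\langle\sigma_i^x\sigma_j^x\rangle$ tends to zero on rings of $N'\to\infty$ sites with periodized couplings ($N'$ even). We write $\sigma=\alpha-1$ and $\hat J=2\sum_{r\ge1}r^{-\alpha}$. Constants $c,C$ may depend on $\alpha$, $h$ and the exponents chosen, but not on $N$.

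Consider a static chain with $g_i>0$ and $\lambda_i=0$. By the Perron–Frobenius theorem, its ground state $\psi_0$ is unique and even under $\prod_i\sigma_i^z$, and its lowest odd state $\psi_1$ is unique. Both have positive amplitudes on their parity sectors in the $\sigma^z$ basis. Let $\gamma=E_1-E_0$ be their energy difference, which is at least the spectral gap. Define

$$
G_{ij}(\tau)=\langle\psi_0|\sigma_i^xe^{-|\tau|(H-E_0)}\sigma_j^x|\psi_0\rangle,\qquad a_i=\langle\psi_1|\sigma_i^x|\psi_0\rangle>0 .
$$

The spectral decomposition gives

$$
G_{ij}(\tau)\le e^{-\gamma|\tau|},\qquad \lim_{\tau\to\infty}e^{\gamma\tau}G_{ij}(\tau)=a_ia_j. \tag{2}
$$

Let $\gamma_\ell$ be this gap for a sharp static front, with $g_i=g_c$ for $|i|\le\ell$ and $g_i=g_c+\tfrac12h\cos\beta$ elsewhere. The critical gap is $\Delta=\gamma_L$. By Griffiths' inequality (App. A) and Eq. (2), $\gamma_\ell$ is nonincreasing in $\ell$.

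A front is specified by arrival times $0<t_0\le t_1\le\dots\le t_L$ and a steepness $p\ge2$:

$$
f_i(t)=\tfrac12+\tfrac12\tanh\!\Big[\tfrac p2\big(\phi(t_{|i|})-\phi(t)\big)\Big],\qquad \phi(t)=\operatorname{arcsinh}(t/t_0). \tag{3}
$$

Each $f_i$ falls monotonically from $1$ to $0$. Locally this is the tanh profile of Ref. [1], with a smoothing time $2\rho(t)/p$ that grows during the quench, where $\rho(t)=\sqrt{t^2+t_0^2}$.

We measure errors by the angle $d(\psi,\psi')=\arccos\big(|\langle\psi|\psi'\rangle|/\|\psi\|\|\psi'\|\big)$. It is a metric on rays, and the infidelity is $\sin^2d$.

## III. Preparation in the time set by the gap

Let $\psi_{\rm in}$ be the ground state of Eq. (1) with all $f_i=1$, and let $\psi_c$ be the ground state of $H_c$.

**Theorem 1.** *Suppose that $t_\ell\ge32p^2/(\beta\gamma_\ell)$ for all $\ell$. Let $\Phi(t)$ solve the Schrödinger equation for Eqs. (1) and (3), with $\Phi(0)=\psi_{\rm in}$. Then at $T=3t_L$,*

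$$
d(\Phi(T),\psi_c)\le6N(g_c+h)\,t_L\,2^{-p}. \tag{4}
$$

Choosing $t_\ell=32p^2/(\beta\gamma_\ell)$ and $p$ logarithmic gives an error at most $\delta$ in a time

$$
T=O\!\Big(\frac1{\beta\Delta}\log^2\frac{N}{\beta\Delta\delta}\Big). \tag{5}
$$

The total excitation energy is then $O(N\delta^2)$.

To prove the theorem, we build an approximate solution by evolving a product state from a complex time down to the real axis. Its error is exactly a connected correlation function in complex fields, which we bound first.

Let $|+\rangle$ be the state with all $\sigma^x=+1$, and let $|i\rangle=\sigma_i^z|+\rangle$. Given continuous complex functions $f_j(y)$ on $[-Y,Y]$, let $M$ be the ordered exponential of $-\int H\,dy$, with the factor at $y=Y$ acting first. Set

$$
A=\frac{\langle i|M|+\rangle}{\langle+|M|+\rangle},\quad B=\frac{\langle+|M|i\rangle}{\langle+|M|+\rangle},\quad D=\frac{\langle i|M|i\rangle}{\langle+|M|+\rangle},\quad \kappa_i=D-AB .
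$$

**Lemma 1.** *Put $b_j=0$ for $|j|\le\ell$ and $b_j=\frac12$ otherwise. If $f_j(y)=b_j+r_j(y)e^{\mathrm i\theta_j(y)}$ with $r_j>0$ and $|\theta_j|\le\beta/2$, then $|\kappa_i|\le2e^{-\gamma_\ell Y}$.*

*Proof.* Replace $f_j$ by $b_j+r_je^{\mathrm i\xi\theta_j}$. Then $M$ is entire in $\xi$, and the original fields correspond to $\xi=1$.

For $0\le\operatorname{Re}\xi\le2$ we have $|\arg(f_j-b_j)|\le\beta$, so $|\operatorname{Im}g_j|\le\operatorname{Re}\lambda_j$. By the Lee–Yang property of App. B, $\langle+|M|+\rangle\ne0$ and

$$
1+Au+Bv+Duv\ne0\qquad\text{for }|u|,|v|<1 .
$$

Hence $v\mapsto(A+Dv)/(1+Bv)$ is holomorphic and bounded by $1$ on the unit disc. Its derivative at $0$ is $\kappa_i$, so $|\kappa_i|\le1$ throughout the strip. Setting $v=0$, $u=0$ or $u=v$ also gives $|A|,|B|,|D|\le1$.

On the line $\operatorname{Re}\xi=0$ the fields are real, with $f_j\ge b_j$. The path integral for $M$ is then a ferromagnet in nonnegative fields. Pin all spins at $y=\pm Y$ to $+$, except the two on site $i$. The four configurations of these two spins have weights proportional to $1,A,B,D$, so their covariance is

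$$
\mathrm{Cov}=\frac{4\kappa_i}{(1+A+B+D)^2}.
$$

The covariance is nonnegative, and therefore $0\le\kappa_i\le4\,\mathrm{Cov}$.

By the GHS inequality, the covariance increases if we remove the longitudinal fields and the pinning. By Griffiths' inequality, it increases further if we lower each $g_j$ to $g_c+h\cos\beta\,b_j$ and extend the time interval to the whole line. Equation (2) then gives $|\kappa_i|\le4e^{-2\gamma_\ell Y}$ on this line.

Hadamard's three-lines theorem bounds $|\kappa_i|$ at $\xi=1$ by the geometric mean of the bounds at $\operatorname{Re}\xi=0$ and $2$. ∎

*Proof of Theorem 1.* We extend Eq. (3) and the solution $\Phi$ to all real $t$.

**The front in complex time.** Write

$$
f_j=\frac1{1+\mathcal E_j},\qquad \mathcal E_j(w)=e^{p[\phi(w)-\phi(t_{|j|})]},\qquad Y(t)=\frac{\beta\rho(t)}{4p}.
$$

For $w=t+\mathrm iy$ with $|y|\le Y(t)$, we have $|\phi'(w)|\le(\rho^2-y^2)^{-1/2}\le2/\rho$. Thus $p|\phi(w)-\phi(t)|\le\beta/2$, and $|\arg\mathcal E_j|\le\beta/2$. It follows that $f_j$ is holomorphic near this region, with $|f_j|\le1$ and $|\arg f_j|\le\beta/2$.

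Let $\ell(t)$ be the largest $\ell$ with $t_\ell\le4\rho(t)$. For $|j|>\ell(t)$ we have $e^{\phi(t)}\le2\rho/t_0$ and $e^{\phi(t_{|j|})}\ge8\rho/t_0$. Hence $|\mathcal E_j|\le4^{-p}e^{\beta/2}<1/5$. Since $f_j-\frac12=\frac12(1-\mathcal E_j)/(1+\mathcal E_j)$,

$$
|\arg(f_j-\tfrac12)|\le\frac{2|\operatorname{Im}\mathcal E_j|}{1-|\mathcal E_j|^2}\le\beta/2 .
$$

Lemma 1 therefore applies on the vertical segment through $t$, with $\ell=\ell(t)$. The hypothesis on the arrival times, together with $t_{\ell(t)}\le\min(4\rho,t_L)$, gives

$$
\tfrac12\gamma_{\ell(t)}Y(t)\ge p\max(1,4|t|/t_L). \tag{6}
$$

**The approximate solution.** Let $U(w',w)$ be the holomorphic propagator of $H(w)$. Put $w(t)=t+\mathrm iY(t)$ and define

$$
\Psi(t)=U(t,w(t))|+\rangle,\qquad\Psi_i(t)=U(t,w(t))|i\rangle .
$$

The vector $H(w)|+\rangle$ equals a multiple of $|+\rangle$ minus $\sum_ig_i(w)|i\rangle$. Therefore

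$$
\mathrm i\,\partial_t\Psi=H(t)\Psi+(\text{scalar})\,\Psi+\dot w\sum_ig_i(w)\Psi_i . \tag{7}
$$

Let $Q$ project orthogonally to $\Psi$. Because $H(w)^\dagger=H(\bar w)$, the operator $U(t,w)^\dagger U(t,w)=U(\bar w,w)$ is the operator $M$ of Lemma 1. Consequently

$$
\|Q\Psi_i\|^2/\|\Psi\|^2=\kappa_i .
$$

Only the component of the last term of Eq. (7) orthogonal to $\Psi$ changes the angle to an exact solution. Using $\sqrt2\,|\dot w|<3/2$ and Eq. (6), we obtain

$$
\Big|\frac{d}{dt}\,d(\Phi,\Psi)\Big|\le\tfrac32N(g_c+h)\,e^{-p\max(1,4|t|/t_L)}.
$$

The integral of the right side over the real line is at most $2N(g_c+h)t_Le^{-p}$.

**The two ends.** Fix $N$ and let $t\to\pm\infty$. On the vertical segment, $H$ differs from its limit $H_\pm$ by $O(|t|^{-p})$, while $Y$ grows linearly. Since $p\ge2$, the integral of this difference over the segment tends to zero. The operator $e^{-YH_\pm}$ projects onto a unique ground state, which has positive overlap with $|+\rangle$. So the ray of $\Psi(t)$ tends to $\psi_{\rm in}$ as $t\to-\infty$, and to $\psi_c$ as $t\to+\infty$.

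Finally, Eq. (3) gives

$$
1-f_i\le2^{-p}(1+|t|/t_0)^{-p}\quad(t\le0),\qquad f_i\le2^{-p}(3t_L/t)^p\quad(t\ge3t_L).
$$

The angle between $\Phi$ and an eigenstate of $H_\pm$ changes at a rate at most $\|H(t)-H_\pm\|$. The intervals $t\le0$ and $t\ge T$ thus contribute at most $Nht_L2^{-p}$ and $3Nht_L2^{-p}$. Adding the three contributions proves Eq. (4). ∎

The proof did not use the geometry of the chain. It applies to any connected ferromagnet, in any dimension, with any nested family of regions in place of the intervals $|i|\le\ell$.

## IV. Sublinear preparation for $\alpha<2$

Define

$$
z_\alpha=\begin{cases}(\alpha-1)/2,&1<\alpha\le5/3,\\ 2\alpha-3,&5/3\le\alpha\le2,\\ (\alpha-1)/(3-\alpha),&2\le\alpha<3.\end{cases}
$$

**Theorem 2.** *Let $1<\alpha<3$ and $\zeta>z_\alpha$. If $\alpha<5/3$, the value $\zeta=z_\alpha$ is also allowed. Then $\Delta\ge cN^{-\zeta}$. If $g_c+\frac12h\cos\beta\ge2\hat J$, then also $\gamma_\ell\ge c(2\ell+1)^{-\zeta}$ for all $\ell\le L$.*

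The first statement and Eq. (5) give the table in Sec. I. The second gives an explicit trajectory, since Theorem 1 then allows $t_\ell=t_0(2\ell+1)^\zeta$ with $t_0=32p^2/(\beta c)$. The front position $X$ and its velocity obey

$$
2X(t)+1=(t/t_0)^{1/\zeta},\qquad v(t)\propto t^{1/\zeta-1}. \tag{8}
$$

For $\alpha<2$ we can take $\zeta<1$, so the front accelerates and finishes at $T=3t_0N^\zeta$. For $\alpha<5/3$, the exponent $\zeta=(\alpha-1)/2$ is the renormalization group value of $z$ [16].

The proof uses two sets of estimates. The first follows from the infrared bound (App. A). Put $\chi_{ij}=\int_{-\infty}^\infty G_{ij}\,d\tau$. In any finite chain with $g_i\ge g_c$ and $\lambda_i=0$, for every site $i$ and interval $I$,

$$
\sum_{j\in I}\chi_{ij}\le C|I|^\sigma\qquad(0<\sigma<1), \tag{9}
$$

$$
G_{ii}(\tau)\le C\tau^{1-2/\sigma}\log\tau\qquad(1\le\sigma<2,\ \tau\ge2). \tag{10}
$$

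The second says that the lowest odd state carries substantial spectral weight $Z=\sum_ia_i^2$. Let $q(\tau)=\max_iG_{ii}(2\tau)$. Appendix C shows that

$$
Z\ge1,\qquad 1\le\big(\hat J+8\max_ig_i\big)\,Z\int_0^\infty(1-e^{-2\gamma\tau})\frac{q(\tau)}{1-q(\tau)}\,d\tau . \tag{11}
$$

*Proof of Theorem 2.* Write $\gamma=\gamma_\ell$ and $n=2\ell+1$. We may assume $\gamma\le1$.

**The weight lies in the critical region.** We claim that

$$
Z\le2\sum_{|i|\le\ell}a_i^2. \tag{12}
$$

This is trivial for $\ell=L$, and it is the only step that uses the condition on $h$. Take the matrix element between $\psi_1$ and $\psi_0$ of the identity

$$
[H,[H,\sigma_i^x]]=4g_i^2\sigma_i^x-4g_i\sigma_i^z\sum_jJ_{ij}\sigma_j^x .
$$

Positivity of the amplitudes gives $\langle\psi_1|\sigma_i^z\sigma_j^x|\psi_0\rangle\le a_j$. Hence $(4g_i^2-\gamma^2)a_i\le4g_i\sum_jJ_{ij}a_j$. For $|i|>\ell$ we have $g_i\ge2\hat J>\gamma$, so $a_i\le\frac2{3\hat J}\sum_jJ_{ij}a_j$. Since $\|J\|\le\hat J$, these sites carry at most $\frac49Z$. This proves Eq. (12).

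**The case $2\le\alpha<3$.** We have $a_i^2\le e^2G_{ii}(2/\gamma)$. Equations (10)–(12) give $1\le Cn\gamma^{2/\sigma-1}\log(2/\gamma)$, which proves the claim.

**A first bound for $\alpha<2$.** As matrices, $\chi\ge2aa^{\mathsf T}/\gamma$. By Eq. (9), the block of $\chi$ on $|i|\le\ell$ has norm at most $Cn^\sigma$. With Eq. (12), this gives

$$
Z\le C\gamma n^\sigma . \tag{13}
$$

Call $\zeta>0$ *admissible* if $\Delta\ge cN^{-\zeta}$ for all $L$. Since $Z\ge1$, the exponent $\sigma$ is admissible. We now improve it by a bootstrap.

**A gap bound implies local decay.** Let $\zeta$ be admissible and $0<\mu<(1-\sigma)/\zeta$. We show that

$$
G_{ii}(\tau)\le C\tau^{-1-\mu}\qquad(\tau\ge1). \tag{14}
$$

By Griffiths' inequality, it suffices to treat the center of a long chain with all $g_j=g_c$. Apply the Simon–Lieb inequality (A1) to the block $|j-i|\le r$ at all times, and integrate. With $\Delta_r\ge cr^{-\zeta}$ the gap of that block,

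$$
\int_\tau^\infty G_{ii}\le\frac{e^{-\Delta_r\tau}}{\Delta_r}+\sum_{|u-i|\le r<|v-i|}\chi_{iu}J_{uv}\chi_{vi}.
$$

Average this over $r=R,\dots,2R-1$. A pair $(u,v)$ occurs for at most a fraction $\min(1,|u-v|/R)$ of these values. Splitting $|u-v|$ into dyadic scales $2^k$ and using Eq. (9),

$$
\sum_vJ_{uv}\min\Big(1,\frac{|u-v|}R\Big)\chi_{vi}\le C\sum_{k\ge0}2^{-k}\min\Big(1,\frac{2^k}R\Big)\le\frac{C\log 2R}R .
$$

The remaining sum of $\chi_{iu}$ over $|u-i|<2R$ is at most $CR^\sigma$. The averaged second term is therefore at most $CR^{\sigma-1}\log2R$.

Choose $R=\lceil\tau^{1/\zeta'}\rceil$ with $\zeta<\zeta'<(1-\sigma)/\mu$. The first term then decays faster than any power of $\tau$, and $\int_\tau^\infty G_{ii}\le C\tau^{-\mu}$. Since $G_{ii}$ is decreasing, Eq. (14) follows.

**Local decay implies a better gap bound.** The function $q$ is convex and $q(0)=1$. By Eq. (14), $q(\tau_0)\le\frac12$ for some constant $\tau_0\ge1$. Hence $1-q(\tau)\ge\frac12\min(\tau/\tau_0,1)$. The spectral decomposition also gives $q(\tau)\le e^{-\gamma\tau}\max_iG_{ii}(\tau)$. For $\mu\ne1$, the integral in Eq. (11) is therefore at most

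$$
C\gamma\Big(1+\int_1^\infty\tau^{-\mu}e^{-\gamma\tau}d\tau\Big)\le C\gamma^{\min(1,\mu)} .
$$

Combining this with Eq. (13) yields

$$
\gamma_\ell\ge c\,n^{-\sigma/\min(2,\,1+\mu)} . \tag{15}
$$

**Closing the bootstrap.** Let $\zeta_*$ be the infimum of the admissible exponents. If $\zeta_*<1-\sigma$, we may take $\mu>1$, and Eq. (15) gives the exponent $\sigma/2\le z_\alpha$.

Otherwise, Eq. (15) gives every exponent larger than $\sigma\zeta_*/(\zeta_*+1-\sigma)$. Applied at $\ell=L$, it shows that $\zeta_*$ is at most this number. That forces $\zeta_*\le2\sigma-1$, and the number itself is then at most $2\sigma-1$. This second case requires $1-\sigma\le2\sigma-1$, so it cannot occur for $\alpha<5/3$. ∎

## V. Conclusion

A front with time-dependent velocity does prepare critical states efficiently when $z<1$. For every $\alpha>1$, the time needed is the inverse gap times a squared logarithm, and the error is controlled in the full many-body state. The time is provably sublinear for all $\alpha<2$. This includes the range $1<\alpha\lesssim1.5$ accessible to trapped ions.

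The mechanism differs from Doppler cooling. The front is adiabatic on the scale of the region it has already crossed, and it can speed up because that region's response time grows more slowly than its length. Theorem 1 allows any arrival times that satisfy its hypothesis, including simultaneous ones. The acceleration in Eq. (8) thus lets the inner sites finish early, but it does not by itself change the exponent.

Several questions remain open.

- The time in Eq. (5) scales as $1/\beta$, so the purely transverse front of Ref. [1] is not covered.
- At $\alpha=2$, our unconditional bound is $N^{1+o(1)}$. If $z\approx0.5$ there, as found in Refs. [1, 7], Eq. (5) gives about $N^{0.5}$.
- For $\alpha\ge3$ we do not bound the gap. With the expected $\Delta\sim1/N$, the time is $O(N\log^2N)$. This is logarithmically slower than the Doppler protocol, in exchange for vanishing infidelity.
- We have not proved a lower bound on the time taken by arbitrary protocols.

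## Appendix A: Correlation inequalities for LR-TFI models

For real $g_i>0$ and $\lambda_i\ge0$, possibly time dependent, imaginary-time evolution is the $\varepsilon\to0$ limit of a classical ferromagnet with spins $s_u$ on time slices of spacing $\varepsilon$. Within a slice, the couplings are $\varepsilon J_{ij}$ and the fields are $\varepsilon\lambda_i$. Successive slices are coupled by $K_i$, where $e^{-2K_i}=\tanh\varepsilon g_i$. Raising $g_i$ therefore weakens a coupling.

We use three standard facts about finite ferromagnets with couplings $K_{uv}\ge0$ and nonnegative fields.

1. **Griffiths [17].** Expectations of products of spins are nonnegative and nondecreasing in the couplings. Covariances of such products are nonnegative.
2. **GHS [18].** The covariance of two spins is nonincreasing in the fields.
3. **Simon–Lieb [19].** In zero field, for a vertex set $S\ni x$,

$$
\langle s_xs_y\rangle\le\langle s_xs_y\rangle_S+\sum_{u\in S,\,v\notin S}\langle s_xs_u\rangle_S\tanh K_{uv}\,\langle s_vs_y\rangle . \tag{A1}
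$$

Here $\langle\cdot\rangle_S$ refers to the model restricted to $S$, and the first term is absent if $y\notin S$. The case $y\in S$ follows from the other by attaching to $y$ a pendant spin outside $S$.

We also use the infrared bound [20], which applies because the couplings $1/r^\alpha$ are reflection positive. On a ring of $N'$ sites in a uniform field $g$, let $S_k(\tau)$ be the spatial Fourier transform of $G$. It is nonnegative and decreasing in $|\tau|$. For $0<|k|\le\pi$ and $0<\sigma<2$, the bound states that

$$
\chi_k:=\int S_k\,d\tau\le\frac{C}{\sum_{r\ge1}r^{-\alpha}(1-\cos kr)}\le C|k|^{-\sigma}. \tag{A2}
$$

By Griffiths' inequality, the correlations of a finite chain with $g_i\ge g$ are bounded by those of any large ring. Take $g>g_c$. The zero mode then contributes at most $S_0(0)/N'=m^2\to0$ to $G$, so over a bounded time window it drops out as $N'\to\infty$. Enlarging the window afterwards gives, for $\sigma<1$,

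$$
\sum_{j\in I}\chi_{ij}\le C\int_0^\pi\min(|I|,1/k)\,k^{-\sigma}dk\le C|I|^\sigma .
$$

Next, the spectral measure of $S_k$ has first moment $2g\langle\sigma^z\rangle\le2g$. The Cauchy–Schwarz inequality gives $S_k(0)^2\le g\chi_k$, and monotonicity gives $S_k(\tau)\le\chi_k/2\tau$. Hence

$$
G_{ii}(\tau)\le C\int_0^\pi\min\big(k^{-\sigma/2},k^{-\sigma}/\tau\big)\,dk ,
$$

which yields Eq. (10). The constants stay bounded as $g\downarrow g_c$. By continuity in the fields of the finite chain, Eqs. (9) and (10) hold whenever $g_i\ge g_c$.

## Appendix B: Lee–Yang property in a tilted complex field

Call a vector $\psi$ *stable* if the polynomial

$$
P_\psi(u)=\Big[\bigotimes_j\big(\langle+|_j+u_j\langle-|_j\big)\Big]\psi
$$

has no zero with all $|u_j|<1$. Here $\langle\pm|_j$ are the $\sigma_j^x$ eigenstates, exchanged by $\sigma_j^z$. We show that imaginary-time evolution preserves stability whenever $|\operatorname{Im}g_j|\le\operatorname{Re}\lambda_j$. The argument follows Asano and Suzuki–Fisher [14].

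Up to a constant, the gate $e^{\varepsilon J\sigma_i^x\sigma_j^x}$ multiplies the coefficients of $P_\psi$ by those of $1+e^{-2\varepsilon J}(u_i+u_j)+u_iu_j$. This polynomial has no zero in the open bidisc. By Asano's contraction lemma, such a coefficientwise product preserves stability.

A single-site gate $e^{\varepsilon W}$, with $W=g\sigma^z+\lambda\sigma^x$, acts on the row vector $V=(V_+,V_-)=(1,u_j)$. Along this flow,

$$
\frac d{d\varepsilon}\big(|V_+|^2-|V_-|^2\big)=V(W\sigma^x+\sigma^xW^\dagger)V^\dagger=2V(\operatorname{Re}\lambda-\operatorname{Im}g\;\sigma^y)V^\dagger\ge0 .
$$

So $(1,u_j)$ is mapped to a nonzero multiple of $(1,u_j')$ with $|u_j'|<1$, and stability is preserved.

Trotter products of these gates converge to the invertible operator $M$. By Hurwitz's theorem, $M$ preserves stability. The vector $|+\rangle+v|i\rangle$ is stable for $|v|<1$. Hence $(\langle+|+u\langle i|)\,M\,(|+\rangle+v|i\rangle)\ne0$ for $|u|,|v|<1$, as used in Lemma 1.

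## Appendix C: Spectral weight of the lowest odd state

We prove Eq. (11) in the zero-field classical model of App. A, and take $\varepsilon\to0$ last. Its transfer matrix is proportional to $e^{-\varepsilon H_\varepsilon}$, where $H_\varepsilon\to H$, and it has the same Perron–Frobenius properties. So $\gamma$, $a_i$ and $G$ have discrete versions that obey Eq. (2) and converge as $\varepsilon\to0$. We write $G(u,v)=\langle s_us_v\rangle$, and fix two distant points $o=(0,-T)$ and $o'=(0,T')$.

For the first inequality, apply Eq. (A1) to $\langle s_os_{o'}\rangle$, with $S$ the set of negative times. Bound $\langle\cdot\rangle_S$ by Griffiths' inequality and let $T,T'\to\infty$. Equation (2) gives $1\le e^{\gamma\varepsilon}Z$, and hence $Z\ge1$ in the limit.

For the second inequality, we follow Duminil-Copin and Panis [15] and apply Eq. (A1) to a random set. The additional point is to extract a factor $\varepsilon$ from the strong couplings between slices.

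### 1. Folding

Work on a finite symmetric time interval. Let $V_-$ be the vertices at negative times and $V_0$ those at time zero. Let $\bar v$ be the time reflection of $v$, and put $r_v=s_vs_{\bar v}$.

For each edge $e=uv$ that meets $V_-$, write the joint Boltzmann weight of $e$ and its mirror image as $1+D_e$, where

$$
D_e=\mathbf 1[r_u=r_v]\,\big(e^{2K_es_us_v}-1\big).
$$

Expand the product over $e$, and call the edges that carry $D_e$ *open*. Let $[F;\mathcal A]$ be the contribution to $\langle F\rangle$ from open sets in the event $\mathcal A$. Since $D_e=e^{K_e(s_us_v+s_{\bar u}s_{\bar v})}-1$ is a power series in the spins with nonnegative coefficients, every contribution is nonnegative when $F$ is a product of spins. In particular, $\mathbb P(\mathcal A)=[1;\mathcal A]$ is a probability.

The variable $r$ is constant on open clusters and equals $1$ on those touching $V_0$. On any other cluster, its two signs have equal weight. Let $S\subset V_-$ be the set of vertices not connected to $V_0$. Then

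$$
q_v:=G(v,\bar v)=\mathbb P(v\notin S),\qquad \hat G(o,u):=G(o,u)-G(o,\bar u)=[s_os_u;\,u\in S].
$$

Given $S$, all edges leaving $S$ are closed. Summing over the edges inside $S$ restores two independent Ising models, on $S$ and on its mirror image. So for $u\in S_0$,

$$
[s_os_u;\,S=S_0]=\mathbb P(S=S_0)\,\langle s_os_u\rangle_{S_0},
$$

with both sides zero if $o\notin S_0$. Averaging Eq. (A1) over the event $o\in S$ gives

$$
(1-q_o)\,G(o,o')\le\sum_{u\in V_-}\ \sum_{v\in V_-\cup V_0}\tanh K_{uv}\;[s_os_u;\,u\in S,v\notin S]\;G(v,o'). \tag{C1}
$$

### 2. The boundary of the random set

If $v\in V_0$, the bracket in Eq. (C1) equals $\hat G(o,u)$. For $v\in V_-$, we claim that

$$
[s_os_u;\,u\in S,v\notin S]\le\frac{q_v}{1-q_v}\,\frac{\hat G(o,u)}{\cosh^2K_{uv}} . \tag{C2}
$$

Condition on the cluster of $u$, assuming that it contains $o$ and avoids both $v$ and $V_0$. What remains is the folded model on a smaller symmetric graph. There, $v$ connects to $V_0$ with probability at most $q_v$, by Griffiths' inequality. The left side of Eq. (C2) is thus at most

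$$
\frac{q_v}{1-q_v}\,[s_os_u;\,u,v\in S,\ uv\text{ closed}].
$$

Now condition on $S\ni u,v$. Closing the edge $uv$ deletes it from both independent copies. This multiplies each partition function by at most $1/\cosh K_{uv}$, and it does not increase $\langle s_os_u\rangle_S$. This proves Eq. (C2).

### 3. Limits

Write $u=(i,-\tau)$ and $v=(j,-\tau')$, so that $|\tau-\tau'|\le\varepsilon$. Let the time interval become infinite. Then multiply Eq. (C1) by $e^{\gamma(T+T')}/a_0^2$, and send $T'\to\infty$ followed by $T\to\infty$. The bounds

$$
e^{\gamma T}\hat G(o,u)\le e^{\gamma\tau},\qquad e^{\gamma T'}G(v,o')\le e^{-\gamma\tau'},\qquad q_v\le e^{-2\gamma\tau'}
$$

justify these limits by dominated convergence. We obtain

$$
1\le\sum_{u,v}c_{uv}\,a_ia_j\;2\sinh(\gamma\tau)\,e^{-\gamma\tau'}.
$$

For $v\in V_0$ we have $c_{uv}=\tanh K_{uv}\le1$. These terms total at most $2Z\sinh\gamma\varepsilon$, which tends to zero.

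For $v\in V_-$,

$$
c_{uv}=\frac{\tanh K_{uv}}{\cosh^2K_{uv}}\,\frac{q_v}{1-q_v}.
$$

The first factor is at most $\varepsilon J_{ij}$ on an edge within a slice. On each of the two edges that join $u$ to neighboring slices, it is at most $1-e^{-4\varepsilon g_i}\le4\varepsilon g_i$.

Finally, use $q_v\le q(\tau')$ and $\sum_{i,j}J_{ij}a_ia_j\le\hat JZ$. Since $q(\tau')\le e^{-2\gamma\tau'}$, the resulting Riemann sum is dominated by a multiple of $e^{-2\gamma\tau'}$. Letting $\varepsilon\to0$ gives Eq. (11). ∎
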